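# On the congruence subgroup problem for the multiplicative group of a division algebra

Claude

*Autonomous unpublished manuscript*

### Introduction

Let $D$ be a finite dimensional division algebra with center $F$, and let $G=D^{\#}$ be its multiplicative group. The main object of this paper is to show that the following question has a negative answer.

QUESTION (the congruence subgroup problem for $D^\#$). *Suppose that $F$ is finitely generated, and let $N$ be a normal subgroup of finite index in $G$. Must $N\cap[G,G]$ be open in $[G,G]$ for the topology defined by some finite set of nontrivial valuations of $F$?*

The question is not ours; we understand it to go back to G. Prasad. One intersects with $[G,G]$ in order to discard the abelian quotients of $G$, which the reduced norm supplies in abundance.

For a global field $F$ the answer is yes, by the Margulis–Platonov conjecture for $\mathrm{SL}_{1,D}$. The proof of this case was completed by Segev [13] and Segev and Seitz [14]; see [10, 3.5] for the history, and the preprints [8] for groups of all types.

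Segev's method applies over any field, and it has grown into a series of congruence subgroup theorems. Let $\Delta(G/N)$ be the commuting graph of $G/N$: its vertices are the nonidentity elements, and two of them are joined if they commute. Suppose that $N$ has finite index, that $F$ has finite transcendence degree, and that $\operatorname{diam}\Delta(G/N)\ge4$. Then $N$ is open for a nontrivial valuation of $D$ (Rapinchuk and Segev [11]; see also [4, Theorem A]). Results for diameter 3 appear in [12] and [4]. They led to the theorem that all finite quotients of $G$ are solvable [12].

These congruence theorems all place a hypothesis on $G/N$, whereas over a global field none is needed. Our main result shows that in general one is needed. The *congruence topology* on $G$ is the topology generated by all the nontrivial valuations of $F$ together.

THEOREM A. *Let $q>2$ be a power of a prime $p$. There exist a number field $k$ and a central division algebra $D$ of degree $q^3$ over $F=k(x_1,x_2,x_3)$ with the following property. For every $r\ge1$, the group $G=D^\#$ has a normal subgroup $N$ such that*

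(1) *$G/N$ is a finite $p$-group;*

(2) *$N\cap[G,G]$ has index at least $p^r$ in its closure in $[G,G]$ for the congruence topology.*

*In particular, $N\cap[G,G]$ is not open in $[G,G]$ for any finite set of nontrivial valuations. The same holds with $k$ a suitable finitely generated field of characteristic $p$.*

So the congruence subgroup property fails already in degree 27, and the defect is unbounded for a single algebra.

The other standing hypothesis of [13], [11], [12] and [4] is that $N$ has finite index. This one can be removed, at the cost of a larger bound on the diameter.

THEOREM B. *Let $D$ be a central division algebra of degree $n$ over an arbitrary field $F$. Let $N$ be a noncentral normal subgroup of $G=D^\#$, of any index. If $\Delta(G/N)$ is disconnected or has diameter greater than $2n^2$, then $N$ is open for a nontrivial valuation of $D$.*

Two problems are not settled here. One is whether $[G,G]$ is simple modulo its center when $D$ is noncommutative and has no nontrivial valuation. The other is the conjecture of [12] that the finite quotients of any reductive group over an infinite field are solvable.

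The *proof of Theorem* A runs as follows. Section 1 fixes notation. In Section 2 local class field theory provides a nontrivial cocycle of $(\mathbb Z/q)^3$ that splits on every two-generator subgroup. In Section 3 we define $D$, together with a family of valuations $v_t$, $t\in\mathbb R$. For all but countably many $t$, the cocycle gives a central extension of a $v_t$-continuous finite quotient of $G$. Section 4 contains the main step: the class of this extension does not change when $t$ crosses an exceptional value. In Section 5 we multiply the contributions of the infinitely many exceptional values in an interval. This yields a reciprocity law, from which Theorem A follows. Sections 6 and 7 prove Theorem B and are independent of Sections 2–5.

Several ingredients come from earlier work.

- That a reciprocity law obstructs a congruence subgroup property is the idea of Bass, Milnor and Serre [1].
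- Cohomology classes vanishing on all two-generator abelian subgroups were studied by Bogomolov [2].
- Algebras like ours, combined with class field theory, were used by Platonov [9] to produce nontrivial reduced Whitehead groups.
- Newton polytopes of skew Laurent polynomials appear in [6].
- Section 6 rests on the sets $N(a)$ and the lemmas of [13, §2]. For commutative fields, a nontrivial kernel is used to construct valuations in [3].

## 1. Notation and preliminaries

Throughout, $D$ is a central division algebra of degree $n$ over $F$, and $G=D^\#$. We write $[g,h]=ghg^{-1}h^{-1}$. The reduced norm and trace are denoted $\mathrm{Nrd}$ and $\mathrm{Trd}$.

(1.1) *Notation.* Let $v$ be a nontrivial valuation of $F$, of any rank. The *$v$-adic topology* on $D$ is the product topology on $D\cong F^{n^2}$. It does not depend on the basis, and it makes $G$ a topological group. A subset of $D$ is *bounded* if the values of the coordinates of its elements are bounded below. A nontrivial coarsening of $v$ defines the same topology and the same bounded sets [5, Theorem 2.3.4].

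(1.2) *Let $w$ be a nontrivial valuation of $D$, with restriction $v$ to $F$. Then $w$ defines the $v$-adic topology on $D$.*

*Proof.* By Wedderburn's factorization theorem [7, 16.9], $\mathrm{Nrd}(x)$ is a product and $\mathrm{Trd}(x)$ is a sum of $n$ conjugates of $x$. Hence $v(\mathrm{Nrd}\,x)=nw(x)$ and $v(\mathrm{Trd}\,x)\ge w(x)$. The first relation shows that the value groups are cofinal. The coordinates of $x$ have the form $\mathrm{Trd}(xe_i)$ with fixed $e_i$, so by the second they are small when $x$ is. The converse follows from the ultrametric inequality. ∎

(1.3) *Let $v_1,\dots,v_j$ be nontrivial valuations of $F$ with pairwise distinct topologies. If $U_i\subseteq D$ is nonempty and $v_i$-adically open for each $i$, then $\bigcap U_i\ne\emptyset$.*

*Proof.* Apply the approximation theorem [5, Theorem 2.4.1] to each coordinate. ∎

(1.4) *A noncentral normal subgroup of $G$ spans $D$ over $F$.*

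*Proof.* Its span is a noncentral division subalgebra normalized by $G$. Apply the Cartan–Brauer–Hua theorem [7, 13.17]. ∎

## 2. A cocycle that splits on all two-generator subgroups

In Sections 2–5, $q>2$ is a power of the prime $p$, and $\Sigma=\langle\sigma_1,\sigma_2,\sigma_3\rangle\cong(\mathbb Z/q)^3$.

Let $\Sigma$ act on a field $E$, and let $C$ be an abelian group, written multiplicatively. A *cocycle* is a family of homomorphisms $\psi_\sigma:E^\#\to C$, $\sigma\in\Sigma$, such that
$$\psi_{\sigma\tau}(a)=\psi_\sigma(\tau a)\,\psi_\tau(a).$$
It *splits* on a subgroup $A\le\Sigma$ if there is a homomorphism $\eta:E^\#\to C$ with $\psi_\sigma(a)=\eta(\sigma a)/\eta(a)$ for all $\sigma\in A$ and $a\in E^\#$.

(2.1) THEOREM (Tate). *Let $L/K$ be a Galois extension of nonarchimedean local fields with group $\Sigma$. For $A\le\Sigma$, cup product with the fundamental class gives an isomorphism*
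$$H_3(A,\mathbb Z)=\hat H^{-4}(A,\mathbb Z)\longrightarrow\hat H^{-2}(A,L^\#)=H_1(A,L^\#).$$
*These isomorphisms commute with the maps induced by the inclusions $A\le\Sigma$.*

*Proof.* See [15, XI §3 and XIII §4]. ∎

(2.2) *There is a nonzero homomorphism $H_3(\Sigma,\mathbb Z)\to\mathbb Z/p$ that vanishes on the image of $H_3(A,\mathbb Z)$ for every subgroup $A$ generated by two elements.*

*Proof.* Let $\chi_1,\chi_2,\chi_3\in H^1(\Sigma,\mathbb Z/p)$ be the coordinates modulo $p$, and take evaluation of $\chi_1\chi_2\chi_3\in H^3(\Sigma,\mathbb Z/p)$. This is nonzero on the image of the fundamental class of $\mathbb Z^3$ under $\mathbb Z^3\to\Sigma$.

We have $\chi_i^2=0$. For odd $p$ this is graded commutativity, and for $p=2$ it holds because $\chi_i$ lifts to $\mathbb Z/4$. On a two-generator subgroup one of the $\chi_i$ is a linear combination of the other two, so the product vanishes there. ∎

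(2.3) *There exist a Galois extension of number fields $E/k$ with group $\Sigma$, a finite cyclic $p$-group $C$, a cocycle $\psi$ with values in $C$, and $u_1,u_2,u_3\in E^\#$, such that*

(1) *$\psi$ splits on every subgroup of $\Sigma$ generated by two elements;*

(2) $\prod_{i}\sigma_i(u_i)/u_i=1$;

(3) $\zeta:=\prod_i\psi_{\sigma_i}(u_i)\ne1$.

*The same holds with $E$ and $k$ finitely generated of characteristic $p$.*

*Proof.* Let $K$ be a quadratic extension of $\mathbb Q_p$, or else $\mathbb F_p((T))$. Then $K^\#$ has an open subgroup with quotient $(\mathbb Z/q)^3$. By local class field theory there is an extension $L/K$ with group $\Sigma$.

For $A\le\Sigma$, let $I_A$ be the augmentation ideal of $\mathbb ZA$. Then $H_1(A,L^\#)$ is the kernel of the map
$$I_A\otimes_{\mathbb ZA}L^\#\to L^\#,\qquad(\sigma-1)\otimes a\mapsto\sigma(a)/a .$$
Let $\mu$ be the group of complex roots of unity of $p$-power order, and put $Y=\operatorname{Hom}(L^\#,\mu)$, with no continuity imposed. As $\mu$ is divisible, the pairing $\langle\psi,(\sigma-1)\otimes a\rangle=\psi_\sigma(a)$ identifies $H^1(A,Y)$ with $\operatorname{Hom}(H_1(A,L^\#),\mu)$. By 2.1 and 2.2, $H^1(\Sigma,Y)$ therefore contains a nonzero class that vanishes on every two-generator subgroup.

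Let $X$ be the torsion subgroup of $Y$. Since $L^\#$ has finite torsion, $Y/X$ is uniquely $p$-divisible. The cohomology sequence then shows that $H^1(A,X)\to H^1(A,Y)$ is bijective for every $A$. So we may choose a cocycle $\psi$ in our class, and its splittings $\eta$ on the two-generator subgroups, to consist of characters of finite order. There are finitely many of these characters, so they all take values in one finite subgroup $C\le\mu$.

The elements $\sigma_i-1$ generate $I_\Sigma$. Hence a cycle on which $\psi$ is nontrivial can be written as $\sum(\sigma_i-1)\otimes u_i$. This gives (2) and (3), with $u_i\in L^\#$.

Let $E\subseteq L$ be a finitely generated $\Sigma$-stable subfield that contains the $u_i$ and on which $\Sigma$ acts faithfully. Put $k=E^\Sigma$, and restrict all the characters to $E^\#$.

In characteristic 0, let $L'$ be the field of algebraic numbers in $L$. It is dense in $L$, so $\Sigma$ acts faithfully on it. The group $L^\#/L'^\#$ is torsion free. It is also divisible, because each subgroup of $j$-th powers is open in $L^\#$. Thus $H_1(\Sigma,L'^\#)=H_1(\Sigma,L^\#)$, and we may take the $u_i$ and $E$ inside $L'$. ∎

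## 3. The division algebra and its initial forms

Fix the data of 2.3. Let $\Lambda=\mathbb Z^3$ act on $E$ through the natural map $\Lambda\to\Sigma$. For $\lambda\in\Lambda$ we write $\psi_\lambda$ for the character attached to its image in $\Sigma$.

(3.1) *Notation.* (1) Let $R=\bigoplus_{\lambda\in\Lambda}Ez^\lambda$ be the skew Laurent polynomial ring, with
$$z^\lambda z^\mu=z^{\lambda+\mu},\qquad z^\lambda a=\lambda(a)z^\lambda .$$
Let $z_1,z_2,z_3$ correspond to the standard basis of $\Lambda$, and put $x_i=z_i^q$. The ring $R$ is a domain. Its center is $Z(R)=k[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]$, over which it is free of rank $q^6$. Hence
$$D=R\otimes_{Z(R)}F,\qquad F=k(x_1,x_2,x_3),$$
is a central division algebra of degree $q^3$ over $F$. This is the algebra of Theorem A.

(2) Let $W=\{az^\lambda:a\in E^\#,\ \lambda\in\Lambda\}\le G$ be the group of monomials. Define
$$c:W\times W\to C,\qquad c(az^\lambda,bz^\mu)=\psi_\lambda(b).$$
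The cocycle identity for $\psi$ shows that $c$ is a normalized 2-cocycle.

(3) Let $E_0=\bigcap_{\sigma}\ker\psi_\sigma$. By the cocycle identity, $E_0$ is $\Sigma$-stable. The quotient $\overline W=(E^\#/E_0)\rtimes\Sigma$ of $W$ is a finite $p$-group, and $c$ factors through $\overline W\times\overline W$.

(3.2) *Remark.* Every element of $G$ has the form $fe^{-1}$, with $f\in R\setminus\{0\}$ and $e\in Z(R)\setminus\{0\}$. So every multiplicative map from $R\setminus\{0\}$ to a group extends uniquely to a homomorphism on $G$.

(3.3) *Notation.* For $\lambda\in\Lambda$ and $t\in\mathbb R$, put
$$\alpha(\lambda)=\lambda_1+\sqrt2\,\lambda_3,\qquad\beta(\lambda)=\lambda_2+\sqrt3\,\lambda_3,\qquad\xi_t=\alpha+t\beta .$$
For $0\ne f=\sum a_\lambda z^\lambda\in R$, let $v_t(f)$ be the least value of $\xi_t(\lambda)$ with $a_\lambda\neq0$. The *initial form* $\mathrm{in}_t(f)$ is the sum of the terms of $f$ at which this value is attained.

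The map $\mathrm{in}_t$ is multiplicative, and $v_t$ extends to a real valued valuation of $D$. We call $t$ *regular* if $\xi_t$ is injective on $\Lambda$, and a *wall* otherwise.

(3.4) (1) *There are only countably many walls. If $t$ is a wall, then $\ker\xi_t=\mathbb Z\delta$ for a unique $\delta\in\Lambda$ with $\beta(\delta)>0$.*

(2) *If $t$ is regular, then $\mathrm{in}_t$ extends to a homomorphism $G\to W$. This homomorphism is the identity on $W$ and is locally constant for the $v_t$-adic topology.*

(3) *For $s\ne t$, the valuations $v_s$ and $v_t$ define distinct topologies on $F$.*

*Proof.* No nonzero element of $\Lambda$ is killed by both $\alpha$ and $\beta$. So each $\lambda\ne0$ lies in $\ker\xi_t$ for at most one $t$, and then $\beta(\lambda)\ne0$. Suppose that $\lambda,\mu\in\ker\xi_t$, and put $m_{ij}=\lambda_i\mu_j-\lambda_j\mu_i$. Then
$$0=\alpha(\lambda)\beta(\mu)-\alpha(\mu)\beta(\lambda)=m_{12}+\sqrt3\,m_{13}-\sqrt2\,m_{23}.$$
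Hence all $m_{ij}$ vanish, and $\ker\xi_t$ has rank at most 1. This proves (1).

If $t$ is regular, every initial form is a monomial, so 3.2 applies. If $v_t(fe^{-1}-1)>0$, then $\mathrm{in}_t(f)=\mathrm{in}_t(e)$. Together with 1.2, this proves (2).

Finally, $\xi_s$ and $\xi_t$ are not proportional on $q\Lambda$. So $v_s$ and $v_t$ restrict to inequivalent valuations of rank one on $F$. ∎

## 4. Crossing a wall

In this section we fix $0\ne\delta\in\Lambda$. Put $y=z^\delta$, let $S=\bigoplus_{i\in\mathbb Z}Ey^i\subseteq R$, and let
$$\mathcal M=\{gz^\lambda:\ 0\ne g\in S,\ \lambda\in\Lambda\}.$$
This is a multiplicative monoid containing $W$.

Let $f=\sum_{i=j}^{l}a_iy^iz^\lambda\in\mathcal M$, with $a_ja_l\ne0$. We put
$$f_-=a_jy^jz^\lambda,\qquad f_+=a_ly^lz^\lambda .$$
Both $f\mapsto f_-$ and $f\mapsto f_+$ are multiplicative maps $\mathcal M\to W$. The purpose of this section is to prove that they pull $c$ back to the same class.

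(4.1) THEOREM. *There is a function $\omega:\mathcal M\to C$, equal to $1$ on $W$, such that for all $f,f'\in\mathcal M$*
$$\frac{\omega(ff')}{\omega(f)\,\omega(f')}=\frac{c(f_+,f'_+)}{c(f_-,f'_-)} .$$

(4.2) *It suffices to prove 4.1 when $\psi_\delta=1$.*

*Proof.* By 2.3(1) there is a homomorphism $\eta:E^\#\to C$ with $\psi_\delta(a)=\eta(\delta a)/\eta(a)$. Put $\psi'_\lambda(a)=\psi_\lambda(a)\eta(a)/\eta(\lambda a)$. This is a cocycle satisfying 2.3(1), and $\psi'_\delta=1$.

Extend $\eta$ to a function on $W$ by $\eta(az^\lambda)=\eta(a)$. The 2-cocycle $c'$ attached to $\psi'$ satisfies
$$c(w,w')=c'(w,w')\,\frac{\eta(ww')}{\eta(w)\eta(w')}.$$
So if $\omega'$ works for $c'$, then $\omega(f)=\omega'(f)\eta(f_+)/\eta(f_-)$ works for $c$. ∎

For the rest of this section assume that $\psi_\delta=1$. Put
$$B=E^\#/\{\delta(a)/a:a\in E^\#\}.$$
The group $\Lambda$ acts on $B$. Expanding $\psi_{\lambda+\delta}$ in two ways gives
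$$\psi_{\lambda+\delta}(a)=\psi_\lambda(\delta a)=\psi_\lambda(a).\tag{$*$}$$
Thus $\psi_\lambda$ is a character of $B$, and it depends only on $\lambda$ modulo $\mathbb Z\delta$.

(4.3) *Notation.* By a *module* we mean a left $S$-module of finite dimension over $E$. On a module $M$, the element $-y$ acts as a bijective $\delta$-semilinear map. Let $\det M\in B$ be the class of the determinant of its matrix. A change of basis multiplies this determinant by an element $\delta(a)/a$, so $\det M$ is well defined. It is multiplicative in short exact sequences.

The group $\Lambda$ acts on $S$ through the coefficients, that is, by $\lambda(g)=z^\lambda gz^{-\lambda}$. By transport of structure it acts on the isomorphism classes of modules, and
$$\det(\lambda M)=\lambda(\det M).$$
For $0\ne g\in S$ put $M_g=S/Sg$. Then $\lambda M_g\cong M_{\lambda(g)}$ and $M_{gy}\cong M_g$.

(4.4) *Let $g,g'\in S$ be nonzero.*

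(1) *There is an exact sequence $0\to M_g\to M_{gg'}\to M_{g'}\to0$.*

(2) *If $g=\sum_{i=j}^la_iy^i$ with $a_ja_l\ne0$, then $\det M_g$ is the class of $a_j/a_l$.*

*Proof.* Right multiplication by $g'$ identifies $S/Sg$ with $Sg'/Sgg'$, which gives (1).

For (2) we may take $j=0$. Then $1,y,\dots,y^{l-1}$ is a basis of $M_g$. In this basis $y$ acts by a companion matrix of determinant $(-1)^la_0/a_l$. ∎

(4.5) *There is a function $h$ from isomorphism classes of modules to $C$, multiplicative in short exact sequences, such that for all $\lambda$ and $M$*
$$h(\lambda M)=\psi_\lambda(\det M)^{-1}\,h(M).$$

*Proof.* Put $\kappa(\lambda,M)=\psi_\lambda(\det M)^{-1}$. The cocycle identity gives
$$\kappa(\lambda+\mu,M)=\kappa(\lambda,\mu M)\,\kappa(\mu,M).\tag{i}$$
We claim that
$$\kappa(\lambda,M)=1\quad\text{whenever }\lambda M\cong M.\tag{ii}$$
By 2.3(1), some $\eta$ splits $\psi$ on the image of $\langle\delta,\lambda\rangle$ in $\Sigma$. As $\psi_\delta=1$, the character $\eta$ factors through $B$. Since $\lambda$ fixes $\det M\in B$, we obtain
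$$\psi_\lambda(\det M)=\eta(\lambda\det M)/\eta(\det M)=1 .$$
This proves (ii).

Choose a representative $M_0$ in each $\Lambda$-orbit of simple modules, and set $h(\lambda M_0)=\kappa(\lambda,M_0)$. By (i) and (ii) this is well defined, and $h(\lambda M)=\kappa(\lambda,M)h(M)$ for every simple $M$. Extend $h$ to all modules by taking the product over the composition factors. Both sides of the required identity are multiplicative in exact sequences, so it holds in general. ∎

*Proof of Theorem* 4.1. Define $\omega(gz^\lambda)=h(M_g)$. This is well defined because $M_{gy}\cong M_g$. It equals 1 on $W$, because $M_g=0$ when $g$ is a monomial.

Let $f=gz^\lambda$ and $f'=g'z^\mu$. Let $b_-$ and $b_+$ be the coefficients of $f'_-$ and $f'_+$. We have $ff'=g\,\lambda(g')\,z^{\lambda+\mu}$, so 4.4 and 4.5 give
$$\omega(ff')=h(M_g)\,h(\lambda M_{g'})=\omega(f)\,\omega(f')\,\psi_\lambda(b_+/b_-).$$
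The exponents of $f_+$ and $f_-$ are congruent to $\lambda$ modulo $\mathbb Z\delta$. By $(*)$, therefore, $c(f_\pm,f'_\pm)=\psi_\lambda(b_\pm)$. The theorem follows. ∎

## 5. The reciprocity law and the proof of Theorem A

We return to the original cocycle $\psi$. For each wall $x$, let $\delta$ be as in 3.4(1), and let $\omega_x$ be the function given by 4.1. For $0\ne f\in R$, the initial form $\mathrm{in}_x(f)$ lies in the corresponding monoid $\mathcal M$. It is a monomial for all but finitely many $x$. So for regular $s<t$ we may define
$$\Omega_{s,t}(f)=\prod_{\substack{x\text{ a wall}\\ s<x<t}}\omega_x(\mathrm{in}_x f)\in C .$$

(5.1) THEOREM (Reciprocity law). *Let $s<t$ be regular, and let $f,f'\in R\setminus\{0\}$. Then*
$$\frac{\Omega_{s,t}(ff')}{\Omega_{s,t}(f)\,\Omega_{s,t}(f')}=\frac{c(\mathrm{in}_sf,\ \mathrm{in}_sf')}{c(\mathrm{in}_tf,\ \mathrm{in}_tf')} .$$

*Proof.* Let $X$ be the finite set of $x\in(s,t)$ at which $\mathrm{in}_xf$ or $\mathrm{in}_xf'$ is not a monomial. On each component of $[s,t]\setminus X$, both initial forms are constant monomials. Hence the function
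$$\theta(x)=c(\mathrm{in}_xf,\mathrm{in}_xf')$$
is constant on each component.

Let $x\in X$, with its vector $\delta$. For $x'\neq x$ we have $\xi_{x'}(\delta)=(x'-x)\beta(\delta)$, and $\beta(\delta)>0$. So for $x'$ close to $x$,
$$\mathrm{in}_{x'}f=(\mathrm{in}_xf)_+\ \text{ if }x'<x,\qquad\mathrm{in}_{x'}f=(\mathrm{in}_xf)_-\ \text{ if }x'>x,$$
and likewise for $f'$. By 4.1, the wall $x$ contributes to the left side of the formula the value of $\theta$ just before $x$ divided by its value just after $x$. Walls outside $X$ contribute 1. The product telescopes to $\theta(s)/\theta(t)$. ∎

Let $P$ be the set $\overline W\times\overline W\times C$, with the multiplication
$$(w_1,w_2,\epsilon)(w_1',w_2',\epsilon')=\Big(w_1w_1',\ w_2w_2',\ \epsilon\epsilon'\,\frac{c(w_1,w_1')}{c(w_2,w_2')}\Big).$$
This is a finite $p$-group in which $C$ is central. We denote elements of $W$ and their images in $\overline W$ by the same letters. From 5.1 and 3.2 we obtain the following.

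(5.2) COROLLARY. *For regular $s<t$ there is a homomorphism $\varphi_{s,t}:G\to P$ such that*
$$\varphi_{s,t}(f)=(\mathrm{in}_sf,\ \mathrm{in}_tf,\ \Omega_{s,t}(f))\qquad\text{for }0\ne f\in R .$$
*Its first two coordinates are induced by $\mathrm{in}_s$ and $\mathrm{in}_t$ on all of $G$.*

(5.3) (1) *In $G$ we have $\prod_{j=1}^3[z_j,u_j]=1$.*

(2) *In $P$ we have $\prod_{j=1}^3[(z_j,1,\epsilon_j),(u_j,1,\epsilon_j')]=(1,1,\zeta)$, for all $\epsilon_j,\epsilon'_j\in C$.*

*Proof.* Since $[z_j,u_j]=\sigma_j(u_j)/u_j$, part (1) is 2.3(2).

In (2) the central coordinates do not affect the commutators. We have $c(z_j,u_j)=\psi_{\sigma_j}(u_j)$, and $c(a,w)=1$ for all $a\in E^\#$ and $w\in W$. So the $j$-th commutator equals
$$\big(\sigma_j(u_j)/u_j,\ 1,\ \psi_{\sigma_j}(u_j)\big).$$
By 2.3, the product of these three elements is $(1,1,\zeta)$. ∎

*Proof of Theorem* A. Choose regular numbers $s_1<\dots<s_r<t$, and put
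$$\Phi=(\varphi_{s_1,t},\dots,\varphi_{s_r,t}):G\to P^r,\qquad N=\ker\Phi .$$
Then $G/N$ is a finite $p$-group. Let $\zeta_i\in P^r$ have $(1,1,\zeta)$ in position $i$ and the identity elsewhere. We claim:

$(**)$ *For each $i$, every congruence neighborhood $V$ of $1$ contains some $\gamma\in[G,G]$ with $\Phi(\gamma)=\zeta_i$.*

We may assume that $V=\bigcap_{v\in T}V_v$, where $V_v$ is a $v$-adic neighborhood of 1 and $T$ is a finite set of valuations of $F$ with pairwise distinct topologies. By 3.4(3), we may also assume that $T$ contains the restrictions of $v_{s_1},\dots,v_{s_r},v_t$.

Using 1.3, choose $g_j,h_j\in G$, for $j=1,2,3$, as follows. For $v_{s_i}$, let $g_j$ be close to $z_j$ and $h_j$ close to $u_j$. For every other member of $T$, let both be close to 1. Put
$$\gamma=\prod_{j=1}^3[g_j,h_j].$$
By 5.3(1) and continuity, $\gamma\in V$ once the approximations are close enough.

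By 3.4(2), we may further arrange that $\mathrm{in}_{s_i}g_j=z_j$ and $\mathrm{in}_{s_i}h_j=u_j$, while the initial forms of $g_j$ and $h_j$ at $t$ and at each $s_l$, $l\neq i$, are 1. Then $\varphi_{s_i,t}(\gamma)=(1,1,\zeta)$ by 5.3(2). For $l\ne i$, the images of $g_j$ and $h_j$ under $\varphi_{s_l,t}$ are central, so $\varphi_{s_l,t}(\gamma)=1$. This proves $(**)$.

Now fix $\gamma_i\in[G,G]$ with $\Phi(\gamma_i)=\zeta_i$. For any $V$, and $\gamma$ as in $(**)$, the element $\gamma_i\gamma^{-1}$ lies in $N\cap[G,G]$ and in $\gamma_iV^{-1}$. Hence $\gamma_i$ belongs to the closure of $N\cap[G,G]$. This closure is a subgroup, and its image under $\Phi$ contains $\langle\zeta_1,\dots,\zeta_r\rangle$. Since $\zeta\neq1$, that group has order at least $p^r$. This proves (2). As an open subgroup is closed, $N\cap[G,G]$ is not open.

The argument applies to both choices of $k$ in 2.3, so Theorem A is proved. ∎

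(5.4) *Remark.* Suppose that $g=fe^{-1}$ satisfies $v_x(g-1)>0$ for *every* $x\in[s,t]$. Then $\mathrm{in}_xf=\mathrm{in}_xe$ throughout the interval, so $\varphi_{s,t}(g)=1$. Thus our subgroups do contain a congruence subgroup for a whole segment of valuations. Theorem A says that no finite set of valuations can replace the segment.

## 6. The commuting graph of an arbitrary quotient

In Sections 6 and 7, $D$ and $N$ are as in Theorem B. Write $a^*=aN$. For $a,b\in G\setminus N$, let $\mathrm d(a,b)\le\infty$ be the distance from $a^*$ to $b^*$ in $\Delta(G/N)$.

Some distance exceeds 2, so $G/N$ has trivial center. Hence $F^\#\le N$. By 1.4, every element of $G$ is then a sum of at most $n^2$ elements of $N$.

Following [13], for $a\in G\setminus N$ we put
$$N(a)=\{m\in N: a+m\in N\}.$$
Clearly $N(ma)=mN(a)$ for $m\in N$. Statements 6.1 and 6.2 are essentially in [13, §§2–3]. We include proofs to show that finiteness plays no part in them.

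(6.1) *If $a\in G\setminus N$ and $m\in N$, then $a+m\neq0$, and $(a+m)^*$ commutes with $a^*$.*

*Proof.* We have $-m\in N$ and $a+m=m(m^{-1}a+1)$, and $m^{-1}a+1$ commutes with $m^{-1}a$. ∎

(6.2) *Let $a,b\in G\setminus N$.*

(1) *If $\mathrm d(a,b)>2$, then $a+b\in G\setminus N$ and $N(a+b)=N(a)\cap N(b)$.*

(2) *If $\mathrm d(a,b)>4$, then one of $N(a)$, $N(b)$ contains the other.*

*Proof.* (1) By 6.1, $a+b\notin N\cup\{0\}$. Let $m\in N(a+b)$. If $a+m\notin N$, then by 6.1 its image commutes with both $a^*$ and $b^*$, which is impossible. So $m\in N(a)$, and similarly $m\in N(b)$.

Conversely, let $m\in N(a)\cap N(b)$. The image of $a+(b+m)=b+(a+m)$ commutes with both $a^*$ and $b^*$, so it is trivial.

(2) We may assume that $\mathrm d(a+b,a)>2$. Since $b=(a+b)-a$, part (1) gives $N(b)\subseteq N(a+b)\subseteq N(a)$. ∎

When $N$ has finite index, every $N(a)$ is nonempty [13, 1.8]. The next statement takes the place of this fact.

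(6.3) *There exist $a,b\in G\setminus N$ with $\mathrm d(a,b)>4$ such that $N(a)$ and $N(b)$ are nonempty.*

*Proof.* Let $g\in G\setminus N$. Write $g=m_1+\dots+m_j$, with $m_i\in N$ and $j$ minimal, so that $2\le j\le n^2$. By minimality, none of the partial sums $g_i=m_1+\dots+m_i$ with $i\ge2$ lies in $N\cup\{0\}$. By 6.1, $\mathrm d(g,g_2)\le n^2-2$. Moreover $-m_2\in N(g_2)$. Apply this to two elements at distance greater than $2n^2$. ∎

(6.4) *Notation.* Fix $a,b$ as in 6.3. Put
$$\mathcal A=\{x\in Na:\ N(b)\subseteq N(x)\},$$
and let $I$ be the additive subgroup of $D$ generated by $\mathcal A$.

(6.5) (1) $\mathcal A\ne\emptyset$.

(2) *For each $m\in N$, either $m\mathcal A\subseteq\mathcal A$ or $m^{-1}\mathcal A\subseteq\mathcal A$.*

(3) *$N(b)+I\subseteq N(b)$. In particular, $0\neq I\ne D$.*

*Proof.* (1) Suppose that $N(b)=N$. Then $N+Nb\subseteq N$. Every element of $G$ is a sum of elements of $Nb$, so $0\in N$, which is absurd. Hence there is some $m\in N\setminus N(b)$. As $N(a)\ne\emptyset$, some $x\in Na$ has $m\in N(x)$. By 6.2(2), $x\in\mathcal A$.

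(2) Note that $m\mathcal A=\{x\in Na:N(mb)\subseteq N(x)\}$. Suppose that there is some $x\in m\mathcal A\setminus\mathcal A$. By 6.2(2), $N(mb)\subseteq N(x)\subseteq N(b)$. Hence $\mathcal A\subseteq m\mathcal A$.

(3) Let $m\in N(b)$ and $x\in\mathcal A$. By 6.2(1), $m\in N(x)\cap N(b)=N(x+b)$. Thus both $m+x$ and $m+x+b$ lie in $N$; that is, $m+x\in N(b)$. By (2), $-\mathcal A=\mathcal A$, so $N(b)+I\subseteq N(b)$. Finally, $N(b)$ is nonempty and does not contain 0, so $I\ne D$. ∎

## 7. The construction of the valuation and the proof of Theorem B

Put $\mathcal R=\{x\in D:xI\subseteq I\}$ and $\mathcal O=\mathcal R\cap F$. By 6.5, $\mathcal R$ is a proper subring of $D$, and it contains $m$ or $m^{-1}$ for each $m\in N$.

(7.1) (1) *$\mathcal O$ is the ring of a nontrivial valuation $v$ of $F$.*

(2) *$N$ is $v$-adically open.*

(3) *$\mathcal R$ is bounded.*

*Proof.* Since $F^\#\le N$, the ring $\mathcal O$ is a valuation ring of $F$. The span $F\mathcal R$ is a division algebra, so it contains $N$, and by 1.4 it equals $D$. As $\mathcal R\ne D$, we get $\mathcal O\ne F$. This proves (1).

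Choose a basis $\{e_i\}$ of $D$ inside $\mathcal R$. Take $m\in N(b)$ and $x\in\mathcal A$. By 6.5(3), $N$ contains the open set $m+\sum\mathcal Oe_ix$. This proves (2).

Every $F$-linear endomorphism of $D$ is a sum of maps $x\mapsto gxg'$. Also, every element of $D$ has a multiple in $\mathcal R$ by a nonzero element of $\mathcal O$. So there is $0\neq\pi\in\mathcal O$ such that all the maps
$$\sum_l x_le_l\longmapsto\pi x_ie_j$$
send $\mathcal R$ into $\mathcal R$. If some coordinate $x_i$ were unbounded on $\mathcal R$, then $\mathcal R$ would contain every $Fe_j$. This proves (3). ∎

Extend $v$ to an algebraic closure $\overline F$ of $F$.

(7.2) *Let $\mathcal B$ be a bounded, multiplicatively closed set of square matrices over $F$. Then $v$ has a nontrivial coarsening $v'$ such that $v'(\mu)\ge0$ for every eigenvalue $\mu$ of every member of $\mathcal B$.*

*Proof.* Choose $\gamma>0$ such that all entries have value at least $-\gamma$. Then all eigenvalues have value at least $-\gamma$. Taking powers gives $jv(\mu)\ge-\gamma$ for every $j\ge1$. So either $v(\mu)\ge0$, or $v(\mu)$ lies in the largest convex subgroup not containing $\gamma$. Let $v'$ be $v$ modulo that subgroup. ∎

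(7.3) *The group $N^1=\{m\in N:\mathrm{Nrd}(m)=1\}$ is bounded and spans $D$.*

*Proof.* Take $m\in N\setminus F$, and take $g\in G$ not commuting with $m$. Suppose that $[m,g]=\epsilon$ and $[m,1+g]=\epsilon'$ both lie in $F$. Then $1+\epsilon g=\epsilon'(1+g)$, which forces $\epsilon=1$, a contradiction. So $N^1$ is noncentral, and by 1.4 it contains a basis $\{m_i\}$ of $D$.

Apply 7.2 to $\mathcal R$, acting on $D$ by left multiplication, to get a coarsening $v'$. Let $m\in N^1$. One of $m^{\pm1}$ lies in $\mathcal R$, and the eigenvalues of $m$ have product 1. Hence they are all $v'$-units, and $v'(\mathrm{Trd}\,m)\ge0$. The coordinates of $m$ in the basis dual to $\{m_i\}$ are the elements $\mathrm{Trd}(mm_i)$, and $mm_i\in N^1$. So $N^1$ is bounded. ∎

*Proof of Theorem* B. Every inner automorphism of $D$ maps the basis $\{m_i\}$ into $N^1$. By 7.3, the inner automorphisms therefore form a bounded group of matrices. The eigenvalues of conjugation by $g$ are the ratios of the roots of the reduced characteristic polynomial of $g$. By 7.2, $v$ has a nontrivial coarsening $v''$ such that, for each $g\in G$, all these roots have the same value. This common value is
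$$w(g)=\tfrac1n\,v''(\mathrm{Nrd}\,g).$$

The map $w$ is a homomorphism. Suppose that $w(g)\ge0$ and $g\ne-1$. Then the roots for $g$ are $v''$-integral, hence so are those for $1+g$, and $w(1+g)\ge0$. Thus $w$ is a nontrivial valuation of $D$. By 1.1 and 1.2 it defines the $v$-adic topology, in which $N$ is open by 7.1(2). ∎

(7.4) *Remark.* Subgroups of infinite index satisfying the hypothesis of Theorem B do occur. Let $D_0$ be a central division algebra of degree 3 over $\mathbb Q$, and let $D=D_0\otimes\mathbb Q(T)$. The leading coefficient maps $D^\#$ onto $D_0^\#/\mathbb Q^\#$, with noncentral kernel. A commutator lying in $\mathbb Q^\#$ is a cube root of unity, hence trivial. So the commuting graph of this quotient has one component for each maximal subfield of $D_0$.
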